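# Why Do Deep Gaussian Processes Forget?

Claude

*Autonomous unpublished manuscript*

## Abstract

Dunlop, Girolami, Stuart and Teckentrup showed that several kinds of deep Gaussian process have limited effective depth. We give a simpler proof of their main ergodic theorem, which concerns layers built from non-stationary covariance functions. Every layer is close to zero with a probability bounded below, and near zero the covariance is almost stationary. Doeblin's condition follows in two steps, without a Lyapunov function or strict positive definiteness of the non-stationary kernel, and the resulting bound is uniform in the initial state. We also prove their three companion theorems. In particular, one inequality for Gaussian width shows that a composition of Gaussian processes collapses at all inputs simultaneously.

## 1. Introduction

### 1.1 Background

In a deep Gaussian process, each layer is Gaussian given the one before. Layers may be linked by composition (Damianou and Lawrence, 2013), through the length scale of a covariance function (Paciorek, 2003), or through a precision operator (Roininen et al., 2019). Duvenaud et al. (2014) observed that deep compositions degenerate. Dunlop, Girolami, Stuart and Teckentrup (2018), henceforth DGST, studied these three constructions, and a fourth based on convolution, as Markov chains. They proved a limit theorem for each.

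The result that DGST call their main ergodic theorem is their Theorem 8, on covariance functions. Its proof first shows that Paciorek's kernel is strictly positive definite, including when length scales vanish. It then verifies the hypotheses of a Harris-type theorem of Mattingly, Stuart and Higham (2002). We know of no other proof.

Later work has concentrated on composition. Tong and Choi (2021) refine the second-moment calculation of DGST. Kozdoba and Mannor (2026, Theorem 4.1) find the sharp threshold for collapse, using the law of large numbers. Perlino et al. (2026) treat compositions along graphs. These collapse arguments follow a fixed pair of inputs, whereas the statement of DGST requires one null set for all pairs.

Our argument for composition follows a whole set, through its Gaussian width. Widths of images under layered maps were studied by Maurer (2014) and by Giryes, Sapiro and Bronstein (2016). Berlyand et al. (2026) use the Sudakov–Fernique inequality, as we do, to control a random network uniformly in its input.

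### 1.2 Our Contribution

Our main contribution is the proof of Theorem 8. DGST list four theorems among their main results, so we prove all four, keeping their numbers.

- **Theorem 4** (composition) follows by contracting a single scalar quantity. This replaces both the pairwise argument and the passage from countably many pairs to all pairs, which is incomplete in DGST.
- **Theorem 8** (covariance function) follows by inspecting the covariance matrix at the single state $u=0$. DGST's statement also asserts that the chain satisfies the hypotheses of the Harris-type theorem. We do not need this for convergence, but prove it in Corollary 10.
- **Theorem 14** (covariance operator) follows from one inequality between densities. The inequality is essentially that of DGST, and the saving is that their Feller, tightness and compact-embedding arguments are not needed.
- **Theorem 16** (convolution) already has a short proof, and we claim no simplification. We repeat it and complete its last step.

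### 1.3 Overview

Section 2 defines the chains, Section 3 proves the theorems, and Section 4 compares the proofs with the earlier ones. No result of DGST is assumed. We include proofs of our two classical tools, Doeblin's theorem and the Sudakov–Fernique inequality. Schoenberg's theorem on radial kernels is quoted in the Appendix, for the proof of Proposition 1 only.

### 1.4 Notation

We write $\mathsf P(u,\cdot)$ for the law of $u_{n+1}$ given $u_n=u$, and $\mathsf P^n$ for the $n$-step kernel. Total variation distance is $\|\mu-\mu'\|_{TV}=\sup_A|\mu(A)-\mu'(A)|$. For symmetric matrices or operators, $A\preceq B$ means that $B-A$ is positive semi-definite. "Positive definite" is always meant strictly. The letter $\zeta$ denotes a standard Gaussian vector of the dimension required by the context.

## 2. Four Constructions

### 2.1 Composition

Let $\xi_1,\xi_2,\dots:\mathbb R^m\to\mathbb R^m$ be i.i.d. random fields with continuous paths. The components of each field are independent centred Gaussian processes with covariance $h(\|z-z'\|_2)$, where $h(r)=\sigma^2e^{-r^2/2w^2}$ and $\sigma,w>0$. Given $D\subseteq\mathbb R^d$ and $u_0:D\to\mathbb R^m$, set
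$$u_{n+1}=\xi_{n+1}\circ u_n. \tag{1}$$

### 2.2 Covariance Function

Fix distinct points $x_1,\dots,x_N\in\mathbb R^d$.

**Assumptions 1.**

(i) The function $\rho_S:[0,\infty)\to\mathbb R$ is continuous, $\rho_S(0)=1$, and $\rho_S(r)\to0$ as $r\to\infty$. The kernel $\rho_S(\|x-y\|_2)$ is positive definite in every dimension.

(ii) The function $F:\mathbb R\to[0,\infty)$ is continuous.

For $s\in[0,\infty)^N$, let $\mathbf K(s)$ be the matrix with unit diagonal and off-diagonal entries
$$\mathbf K(s)_{ij}=\left(\frac{2\sqrt{s_is_j}}{s_i+s_j}\right)^{d/2}\rho_S\left(\frac{\sqrt2\,\|x_i-x_j\|_2}{\sqrt{s_i+s_j}}\right), \tag{2}$$
read as $0$ when $s_i=s_j=0$. The first factor lies in $[0,1]$, and the second tends to $0$ as $s_i+s_j\to0$. Hence $\mathbf K$ is continuous on $[0,\infty)^N$. The chain on $\mathbb R^N$ is
$$\mathsf P(u,\cdot)=N(0,\mathbf R(u)),\qquad \mathbf R(u)=\mathbf K\big(F(u^1),\dots,F(u^N)\big), \tag{3}$$
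where $u^i$ is the $i$th coordinate of $u$.

Definition (3) presupposes that $\mathbf R(u)$ is positive semi-definite, as Paciorek (2003) showed. The following strict version is due to DGST. We use strictness only in Corollaries 10 and 11. The Appendix gives a short proof, which covers Paciorek's statement as well.

**Proposition 1.** *Under Assumptions 1(i), $\mathbf K(s)$ is positive definite for every $s\in[0,\infty)^N$.*

**Remark 2.** Assumptions 1 make two conventions of DGST explicit.

1. Positive definiteness in every dimension is stated at the start of their Section 2.2 and used in their Appendix. Without it the chain need not exist. For example, take $d=1$, $\rho_S(r)=e^{-\kappa r^2}\cos r$, points $0,2\pi,4\pi$ and $s=(1,1,7)$. Then $\det\mathbf K(s)\to-\sqrt7$ as $\kappa\downarrow0$.
2. Continuity of $F$ is implicit in their assertion that the transition density is jointly continuous, which fails for $F=1+\mathbf 1_{\mathbb Q}$. Corollary 11 proves convergence for every Borel $F$.

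### 2.3 Covariance Operator

Let $\mathcal H=L^2(D;\mathbb R)$.

**Assumptions 2.**

(i) The operator $C_-$ on $\mathcal H$ is symmetric, positive and trace-class.

(ii) The operators $\Gamma(u)$, $u\in\mathcal H$, are symmetric, with $0\preceq\Gamma(u)\preceq F_+I$ for some constant $F_+>0$. The map $(u,v)\mapsto\langle v,\Gamma(u)v\rangle$ is Borel.

The chain has $\mathsf P(u,\cdot)=N(0,C(u))$, where $C(u)^{-1}=C_-^{-1}+\Gamma(u)$. Equivalently,
$$C(u)=C_-^{1/2}\big(I+T(u)\big)^{-1}C_-^{1/2},\qquad T(u)=C_-^{1/2}\Gamma(u)C_-^{1/2}. \tag{4}$$

### 2.4 Convolution

Work in $L^2((0,1)^d;\mathbb C)$, with basis $\varphi_k(x)=e^{2\pi ik\cdot x}$, $k\in\mathbb Z^d$, and Fourier coefficients $\hat u(k)$. Let $\lambda_k>0$ satisfy $\sum_k\lambda_k^2<\infty$. With $*$ denoting periodic convolution, set
$$u_{n+1}=u_n*\xi_{n+1},\qquad \xi_n=\sum_k\lambda_k\zeta_{n,k}\varphi_k. \tag{5}$$
As in DGST's proof, the $\zeta_{n,k}$ are i.i.d. real standard Gaussians.

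## 3. The Role of Contraction

Each of the first three chains contracts something by a fixed factor. For composition it is the expected Gaussian width of a set. For the two covariance constructions it is the total variation distance between laws.

### 3.1 Composition

We recall the comparison inequality, whose standard proof is in the Appendix.

**Proposition 3** (Sudakov–Fernique). *Let $X$ and $Y$ be centred Gaussian processes on a countable set, with $\mathbb E(X_i-X_j)^2\le\mathbb E(Y_i-Y_j)^2$ for all $i,j$. Then $\mathbb E\sup_iX_i\le\mathbb E\sup_iY_i$.*

With $\zeta\sim N(0,I_m)$, put
$$\theta=\frac\sigma w\,\mathbb E\|\zeta\|_2\le\frac{\sigma\sqrt m}{w}.$$

**Theorem 4.** *Suppose that $\theta<1$, as is the case when $\sigma^2<w^2/m$. Then, with probability one, the chain (1) satisfies*
$$\sup_{x,x'\in B}\|u_n(x)-u_n(x')\|_2\to0$$
*for every $u_0$ and every non-empty $B\subseteq D$ on which $u_0$ is bounded. In particular,*
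$$\mathbb P\big(\|u_n(x)-u_n(x')\|_2\to0\text{ for all }x,x'\in D\big)=1.$$

The Gaussian width of a non-empty compact set $A\subset\mathbb R^m$ is $W(A)=\mathbb E\sup_{z\in A}\langle\zeta,z\rangle$. For $z,z'\in A$, restricting the supremum to these two points gives $W(A)\ge\frac12\mathbb E|\langle\zeta,z-z'\rangle|$. Therefore
$$\operatorname{diam}A\le\sqrt{2\pi}\,W(A). \tag{6}$$
By continuity, all suprema below may be taken over countable dense subsets.

**Lemma 5** (Contraction of width). *For every non-empty compact $A\subset\mathbb R^m$, we have $\mathbb E\,W(\xi_1(A))\le\theta\,W(A)$.*

*Proof.* Fix $a\in\mathbb R^m$. The process $\langle a,\xi_1(z)\rangle$ is centred and Gaussian, and $1-e^{-t}\le t$ gives
$$\mathbb E\langle a,\xi_1(z)-\xi_1(z')\rangle^2=2\|a\|_2^2\big(h(0)-h(\|z-z'\|_2)\big)\le\frac{\sigma^2}{w^2}\|a\|_2^2\|z-z'\|_2^2.$$
The right side is the increment variance of the linear process $\frac\sigma w\|a\|_2\langle\zeta,z\rangle$. By Proposition 3,
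$$\mathbb E\sup_{z\in A}\langle a,\xi_1(z)\rangle\le\frac\sigma w\|a\|_2\,W(A).$$
Now integrate $a$ against $N(0,I_m)$. The two integrals may be exchanged, because subtracting the centred term $\langle a,\xi_1(z_0)\rangle$, for a fixed $z_0\in A$, makes the integrand non-negative. ∎

*Proof of Theorem 4.* Let $A_0$ be a closed ball about the origin, and put $A_{n+1}=\xi_{n+1}(A_n)$. Each $A_n$ is compact and independent of $\xi_{n+1}$, so Lemma 5 gives $\mathbb E\,W(A_n)\le\theta^nW(A_0)$. By (6), $\sum_n\operatorname{diam}A_n$ has finite expectation. Thus $\operatorname{diam}A_n\to0$ almost surely, simultaneously for all balls of integer radius. Any bounded set $u_0(B)$ lies in one of these balls, and then $u_n(B)\subseteq A_n$. For the last assertion take $B=\{x,x'\}$. ∎

**Remark 6.** DGST prove convergence on a countable dense set and then appeal to continuity of the paths. That step needs control uniform in $n$: the continuous functions $\max(0,1-n|x-\sqrt2|)$ tend to zero at every rational but not at $\sqrt2$. Lemma 5 supplies this control. For one fixed pair of inputs, the argument of Kozdoba and Mannor (2026) is more elementary than ours and covers a larger range of parameters.

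### 3.2 Covariance Function

The only fact about Markov chains that we use is Doeblin's theorem (see Meyn and Tweedie, 1993, Chapter 16).

**Proposition 7** (Doeblin). *Suppose that $\mathsf P^k(u,\cdot)\ge\eta\nu$ for all $u$, where $k\ge1$, $\eta\in(0,1)$ and $\nu$ is a probability measure. Then $\mathsf P$ has a unique invariant distribution $\pi$, and $\|\mathsf P^n(u,\cdot)-\pi\|_{TV}\le(1-\eta)^{\lfloor n/k\rfloor}$ for all $u$ and $n$.*

*Proof.* Write $\mathsf P^k=\eta\nu+(1-\eta)\mathsf Q$, where $\mathsf Q$ is a Markov kernel. Markov kernels do not increase total variation distance, so $\mu\mapsto\mu\mathsf P^k$ contracts it by the factor $1-\eta$. The space of probability measures is complete in this distance, so the map has a unique fixed point $\pi$. Since $\pi\mathsf P$ is also fixed, $\pi\mathsf P=\pi$. Iterating the contraction gives the bound. ∎

**Theorem 8.** *Under Assumptions 1, the chain (3) has a unique invariant distribution $\pi$, and there is $\eta\in(0,1)$ such that*
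$$\|\mathsf P^n(u_0,\cdot)-\pi\|_{TV}\le(1-\eta)^{\lfloor n/2\rfloor}\qquad\text{for all }u_0\in\mathbb R^N,\ n\in\mathbb N.$$

This implies the bound $K(1-\varepsilon)^n$ of DGST, with $1-\varepsilon=(1-\eta)^{1/2}$ and $K=(1-\eta)^{-1/2}$. The constant $K$ no longer depends on $u_0$. The next lemma reduces the proof to finding one set that is easy to reach and on which the covariance is non-degenerate.

**Lemma 9** (Two-step minorization). *Let $S\subseteq\mathbb R^N$ be Borel and let $\lambda,p\in(0,1)$. Suppose that $\mathbf R(v)\succeq\lambda I$ for all $v\in S$, and that $\mathsf P(u,S)\ge p$ for all $u\in\mathbb R^N$. Then*
$$\mathsf P^2(u,\cdot)\ge p\,\lambda^{N/2}\,N(0,\lambda I)\qquad\text{for all }u\in\mathbb R^N.$$

*Proof.* The matrix $\mathbf R(v)$ has trace $N$, so its determinant is at most $1$ by the arithmetic–geometric mean inequality. For $v\in S$, the density of $N(0,\mathbf R(v))$ at $y$ is therefore at least $(2\pi)^{-N/2}e^{-\|y\|_2^2/2\lambda}$. That is, $\mathsf P(v,\cdot)\ge\lambda^{N/2}N(0,\lambda I)$. Integrate over $v\in S$ against $\mathsf P(u,\mathrm dv)$. ∎

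*Proof of Theorem 8.* If $F(0)>0$, then $\mathbf R(0)$ is the matrix of the *stationary* kernel $\rho_S$ at the distinct points $x_i/\sqrt{F(0)}$, so it is positive definite by assumption. If $F(0)=0$, then $\mathbf R(0)=I$. In either case, continuity gives $\lambda\in(0,1)$ and $\delta>0$ such that $\mathbf R(v)\succeq\lambda I$ on the ball $S=\{\|v\|_2\le\delta\}$.

Every $\mathbf R(u)$ is a covariance matrix of trace $N$, so $\mathbf R(u)\preceq NI$. Hence, for all $u$,
$$\mathsf P(u,S)=\mathbb P\big(\|\mathbf R(u)^{1/2}\zeta\|_2\le\delta\big)\ge\mathbb P\big(\sqrt N\,\|\zeta\|_2\le\delta\big)=:p>0. \tag{7}$$
Apply Lemma 9, and then Proposition 7 with $k=2$ and $\eta=p\lambda^{N/2}$. ∎

The remaining assertion in Theorem 8 of DGST is that the three hypotheses of their Proposition 7 hold on a prescribed compact sublevel set of a Lyapunov function. These hypotheses hold on the whole space.

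**Corollary 10.** *Under Assumptions 1:*

(i) *for every $u$, the measure $\mathsf P(u,\cdot)$ charges every ball about $0$;*

(ii) *$\mathsf P$ has a jointly continuous density on $\mathbb R^N\times\mathbb R^N$;*

(iii) *$V(u)=1+\|u\|_2^2$ satisfies $\mathsf PV\le\alpha V+\beta$ with $\beta=N+1$ and any $\alpha\in(0,1)$.*

*For any $\alpha'\in(\sqrt\alpha,1)$, the prescribed set $\{V\le2\beta/(\alpha'-\alpha)\}$ is compact and has $0$ in its interior.*

*Proof.* Estimate (7) holds for every $\delta>0$, which gives (i). The matrix $\mathbf R(u)$ is continuous in $u$ and invertible by Proposition 1, which gives (ii). Since $\operatorname{Tr}\mathbf R(u)=N$, we have $\mathsf PV=N+1$, which gives (iii). The sublevel set is a closed ball of positive radius about $0$. ∎

**Corollary 11.** *The conclusion of Theorem 8 holds under Assumptions 1(i) for every Borel $F:\mathbb R\to[0,\infty)$.*

*Proof.* Under $\mathsf P(u,\cdot)$ each coordinate is standard Gaussian. Choose $M$ with $\mathbb P(F(\zeta^1)>M)\le1/(2N)$, and let $S=\{v:\max_iF(v^i)\le M\}$. Then $\mathsf P(u,S)\ge1/2$ for all $u$. By Proposition 1 and compactness, the least eigenvalue of $\mathbf K$ is bounded away from zero on $[0,M]^N$. Apply Lemma 9 and Proposition 7. ∎

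**Remark 12.**

1. The calculation in (7) appears in Lemma 10 of DGST, where only positivity is retained. Obtaining a minorization near an accessible point is also standard (Mattingly, Stuart and Higham, 2002). Our observation is that (7) is uniform over the whole space, and that the accessible point is one at which the kernel is stationary.
2. The weighted estimate that DGST draw from the Harris-type theorem follows too. If $|f|\le V$, then $|\mathsf Pf|\le N+1$. Applying Theorem 8 to $\mathsf Pf$ gives, for $n\ge1$,
$$|\mathsf P^nf(u_0)-\pi(f)|\le2(N+1)(1-\eta)^{\lfloor(n-1)/2\rfloor}.$$

### 3.3 Covariance Operator

For this chain, Doeblin's condition holds in one step.

**Remark 13.** In DGST, $\Gamma(u)$ is multiplication by $F(u)$, where $F$ is continuous with values in $[0,F_+]$. The eigenvalues of $C_-$ are of order $j^{-r}$ with $r>1$. Assumptions 2 cover this setting, whether $F$ acts pointwise or is a functional on $\mathcal H$.

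**Theorem 14.** *Under Assumptions 2, the chain defined by (4) has a unique invariant distribution $\pi$. With $\varepsilon=\exp(-\frac12F_+\operatorname{Tr}C_-)$,*
$$\|\mathsf P^n(u_0,\cdot)-\pi\|_{TV}\le(1-\varepsilon)^n\qquad\text{for all }u_0\in\mathcal H,\ n\in\mathbb N.$$

We first verify a standard change of measure, which DGST also use. Write $\mu_-=N(0,C_-)$.

**Lemma 15.** *For each $u$ there is $Z(u)\in(0,1]$ such that*
$$\mathsf P(u,\mathrm dv)=Z(u)^{-1}e^{-\frac12\langle v,\Gamma(u)v\rangle}\,\mu_-(\mathrm dv).$$

*Proof.* The trace-class operator $T(u)$ has an orthonormal eigenbasis $\{e_j\}$, with eigenvalues $t_j\ge0$. For i.i.d. standard Gaussians $\zeta_j$, the series $v=\sum_j\zeta_jC_-^{1/2}e_j$ converges almost surely and has law $\mu_-$. Moreover, $\langle v,\Gamma(u)v\rangle=\sum_jt_j\zeta_j^2$.

The weight $\prod_je^{-t_j\zeta_j^2/2}$ lies in $(0,1]$, and so does its mean $Z(u)$. After reweighting by it and normalizing, the $\zeta_j$ are independent centred Gaussians with variances $(1+t_j)^{-1}$. By (4), $v$ then has law $N(0,C(u))$. ∎

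*Proof of Theorem 14.* By Lemma 15,
$$\mathsf P(u,\mathrm dv)\ge e^{-\frac12F_+\|v\|^2}\mu_-(\mathrm dv).$$
The measure on the right does not depend on $u$, and its mass is at least $\varepsilon$ by Jensen's inequality. Apply Proposition 7 with $k=1$. ∎

### 3.4 Convolution

Let $\gamma$ be the Euler–Mascheroni constant.

**Theorem 16.** *Fix $u_0\in L^2$. Almost surely, the chain (5) satisfies, for every $k$,*
$$|\hat u_n(k)|^2\to\begin{cases}0&\text{if }\lambda_k^2<2e^\gamma,\\ \infty&\text{if }\lambda_k^2>2e^\gamma\text{ and }\hat u_0(k)\ne0.\end{cases}$$
*If $\lambda_k^2<2e^\gamma$ for all $k$, then $\|u_n\|_{L^2}\to0$ almost surely.*

*Proof.* Convolution multiplies Fourier coefficients, so
$$|\hat u_n(k)|^2=|\hat u_0(k)|^2\prod_{j=1}^n\lambda_k^2\zeta_{j,k}^2.$$
We have $\mathbb E\log\zeta_{1,k}^2=-\gamma-\log2$. By the strong law of large numbers, $n^{-1}$ times the logarithm of the product tends almost surely to $\log(\lambda_k^2/(2e^\gamma))$. This proves the first assertion, exactly as in DGST.

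For the second, the set $J=\{k:\lambda_k^2>1/2\}$ is finite, so the modes in $J$ tend to zero together. The remaining modes satisfy
$$\mathbb E\sum_{n\ge0}\sum_{k\notin J}|\hat u_n(k)|^2\le\sum_{n\ge0}2^{-n}\|u_0\|_{L^2}^2<\infty,$$
so their total contribution also tends to zero almost surely. ∎

**Remark 17.** The condition $\hat u_0(k)\ne0$ is tacit in DGST. It is necessary, since a mode that starts at zero stays there. DGST infer weak convergence from convergence of each coefficient, which also requires a bound on $\|u_n\|_{L^2}$. The last paragraph of the proof provides one.

## 4. Conclusions and Discussion

### 4.1 Comparison of Proofs

| Limit theorem | Ingredients in DGST | Ingredients here |
|---|---|---|
| Composition | Pairwise moments, Borel–Cantelli, and an incomplete extension to all pairs | One Gaussian comparison and a geometric series |
| Covariance function | Strict positivity of the non-stationary kernel, its extension to zero length scales, a drift condition, and a Harris-type theorem | The matrix $\mathbf R(0)$, estimate (7), and Doeblin's contraction |
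| Covariance operator | Minorization, the strong Feller property, compact embedding, tightness, an existence theorem, and coupling | Minorization and Doeblin's contraction |

### 4.2 Summary and Future Work

The covariance-function chain forgets its initial state because, from anywhere, it may land near a constant layer. The next layer is then drawn from an almost stationary Gaussian law.

Two questions are left open. The constant $\eta$ in Theorem 8 depends on the points $x_i$, and, like DGST, we obtain no rate that survives mesh refinement. We also do not determine whether the uniform collapse of Theorem 4 persists up to the sharp pairwise threshold of Kozdoba and Mannor, which replaces $\mathbb E\|\zeta\|_2$ in $\theta$ by $\exp(\mathbb E\log\|\zeta\|_2)$.

## Appendix

*Proof of Proposition 1.* The Gram representation below is Paciorek's, and the use of linear independence to obtain strictness is that of DGST.

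An index with $s_i=0$ contributes a row and column of the identity matrix, so we may assume that all $s_i>0$. Schoenberg's theorem (1938) states that if $\rho_S$ is continuous and $\rho_S(\|x-y\|_2)$ is positive semi-definite in every dimension, then
$$\rho_S(r)=\int_{[0,\infty)}e^{-tr^2}\,\nu(\mathrm dt)$$
for a finite non-negative measure $\nu$. Since $\rho_S(0)=1$ and $\rho_S(r)\to0$, here $\nu$ is a probability measure on $(0,\infty)$.

For $t>0$, put $a_i=2t/s_i$ and $f_{i,t}(z)=(2a_i/\pi)^{d/4}e^{-a_i\|z-x_i\|_2^2}$. Completing the square gives
$$\int_{\mathbb R^d}f_{i,t}f_{j,t}\,\mathrm dz=\left(\frac{2\sqrt{s_is_j}}{s_i+s_j}\right)^{d/2}\exp\left(-\frac{2t\|x_i-x_j\|_2^2}{s_i+s_j}\right).$$
Hence, for $b\in\mathbb R^N$,
$$b^\top\mathbf K(s)\,b=\int\Big\|\sum_ib_if_{i,t}\Big\|_{L^2}^2\,\nu(\mathrm dt).$$

Choose a unit vector $e$ for which the numbers $\langle e,x_i\rangle$ are distinct. Along this direction,
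$$\log f_{i,t}(re)=-a_ir^2+2a_i\langle e,x_i\rangle r+\text{const},$$
and any two of these polynomials have a non-constant difference. If $b\ne0$, one non-zero term of $\sum_ib_if_{i,t}(re)$ therefore dominates all the others as $r\to\infty$. The sum is continuous and not identically zero, so the integrand is positive for every $t>0$. ∎

*Proof of Proposition 3.* We follow Chatterjee (2005). By monotone convergence, we may take the index set to be finite. Take $X$ and $Y$ independent. For $\beta>0$, set
$$f(z)=\beta^{-1}\log\sum_ie^{\beta z_i},\qquad p_i=\partial_if,\qquad Z_t=\sqrt{1-t}\,X+\sqrt t\,Y.$$
Then $p_i\ge0$, $\sum_ip_i=1$ and $\partial_i\partial_jf=\beta(\delta_{ij}p_i-p_ip_j)$. For $0<t<1$, Gaussian integration by parts gives
$$\frac{\mathrm d}{\mathrm dt}\mathbb Ef(Z_t)=\frac\beta4\sum_{i,j}\mathbb E\big[p_i(Z_t)p_j(Z_t)\big]\Big(\mathbb E(Y_i-Y_j)^2-\mathbb E(X_i-X_j)^2\Big)\ge0.$$
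Thus $\mathbb Ef(X)\le\mathbb Ef(Y)$. As $\beta\to\infty$, $f(z)$ tends uniformly to $\max_iz_i$. ∎
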